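\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
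\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short construction of stability conditions on products with a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bridgeland stability conditions, product varieties, support property}
\subjclass[2020]{14F08, 18G80}

\begin{abstract}
We give a short proof of Yucheng Liu's theorem that a stability condition with
discrete central charge on a smooth projective variety $X$ induces a continuous
two-parameter family of stability conditions on $X\times C$, for every smooth
projective curve $C$. One quadratic inequality, obtained from adjunction and
summation by parts, gives the positivity of the central charge, the
Harder--Narasimhan property and the support property.
\end{abstract}

\maketitle

\section{Introduction}

Stability conditions on triangulated categories were defined by Bridgeland in
\cite{Bri07}, and the support property was added by Kontsevich and Soibelman in
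\cite{KS08}. For a long time few examples were available on varieties of
dimension greater than three. Liu showed in \cite{Liu21} how to pass from a
variety to its product with a curve. His theorem is now the starting point for
the construction of stability conditions on all projective varieties (see
\cite{Li26} and \cite{LLL26}). In this paper we give a short proof of it.

Let $X$ be a smooth projective variety and $C$ a smooth projective curve with an
ample line bundle $\cO(1)$. Let $\sigma=(\cA,Z)$ be a stability condition on
$D(X)$ with respect to a surjection $v\colon K(D(X))\to\Lambda$. Writing $p,q$
for the projections of $X\times C$ to $X$ and $C$, define real homomorphisms
$a,b,c,d$ on $K(D(X\times C))$ by
\[
Z\bigl(p_*(E\otimes q^*\cO(n))\bigr)=n\bigl(a(E)+ic(E)\bigr)+b(E)+id(E),
\qquad n\in\ZZ .
\]

\begin{theorem}[{\cite[Theorems 1.1 and 5.9]{Liu21}}]\label{main}
If $Z(\Lambda)\subset\CC$ is discrete, then $D(X\times C)$ carries a continuous
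family of stability conditions $\sigma_{s,t}$, for
$(s,t)\in\RR_{>0}\times\RR_{>0}$, with central charges
\[
Z^{s,t}=b+sc+i(d-ta).
\]
They satisfy the support property with respect to $\Lambda\oplus\Lambda/\ker Z$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{Liu21}}]\label{curves}
The derived category of any finite product of smooth projective curves admits a
stability condition.
\end{corollary}

The proof in \cite{Liu21} starts from the heart $\cA_C\subset D(X\times C)$ of
Abramovich and Polishchuk. It establishes a Bogomolov type inequality there by
means of the global slicing of \cite{BM14a}, a second notion of semistability,
t-flat objects, a semistable reduction and the Positivity Lemma of \cite{BM14b}.
A tilt of $\cA_C$ is then shown to be Noetherian by the method of \cite{PT19}.
The support property comes from a description of the large volume limit and an
induction over walls. The variant of the first step in \cite{Liu20} does without
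the Positivity Lemma, but keeps the slicing and the semistable reduction. The
construction is reviewed and developed in \cite{HS24}, \cite{LMP25} and
\cite{LLL26}; in particular, \cite{LMP25} enlarges the lattice for products of
curves of positive genus. To our knowledge, these later treatments all take
Liu's theorem as an input.

We keep Liu's heart and central charge, and replace the steps just listed by
three elementary arguments. First, the adjunction between $p^*$ and $p_*$ bounds
the phases of $p_*(E\otimes q^*\cO(n))$. This gives at once the Bogomolov type
inequality and the norm estimate needed for the support property
(Proposition~\ref{adjunction}). Second, the two combine into a lower bound for a
$2\times2$ determinant, and such a bound survives a change of slope function
(Lemma~\ref{exchange}). We use this lemma twice, before and after tilting, and
the second use is the proof of the support property. Third, completing a square
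in the same bound shows both that the central charge is a stability function and
that the tilted heart is Noetherian (Theorem~\ref{existence}).

This produces $\sigma_{1,1}$, which is enough for Corollary~\ref{curves}. The
rest of the family comes from the deformation theorem. The only substantial
results we quote are that theorem and the existence of $\cA_C$
(Theorems~\ref{deformation} and~\ref{AP}); the proof in \cite{Liu21} also relies
on $\cA_C$ and on a form of the deformation theorem.

Several ideas are borrowed. The summation by parts in Lemma~\ref{exchange} is the
one Liu performs in $\cA_C$ in \cite[Proposition 4.6 and Lemma 5.5]{Liu21}; what
we add is a symmetric form that carries the norm along and applies to the tilted
heart as well. Estimating the norm of a class through its Harder--Narasimhan
factors follows Bayer \cite[Section 5]{Bay19}, whose introduction also points out
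that the effective deformation theorem saves one from gluing families by hand.
A Bogomolov inequality is used to prove Noetherianity already in \cite{PT19} and
\cite{Liu21}.

\subsection*{Outline of this paper}
Section~\ref{sec:stab} collects the general facts we need.
Section~\ref{sec:heart} contains the estimates in $\cA_C$. We construct
$\sigma_{1,1}$ in Section~\ref{sec:existence}, and prove its support property and
Theorem~\ref{main} in Section~\ref{sec:support}. Section~\ref{sec:compare} is a
complement, not needed for Theorem~\ref{main}: it checks that our family consists
of the same stability conditions as Liu's.

\subsection*{Notation and Conventions}
The ground field $k$ is algebraically closed, of any characteristic. The bounded
derived category of coherent sheaves on $X$ is written $D(X)$, and functors
between such categories are derived. We abbreviate Harder--Narasimhan to HN, and
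we drop the argument of an additive function when the object is clear.

\section{Stability conditions}\label{sec:stab}

The material in this section is standard (see \cite{Bri07}, \cite{BMS16} and
\cite{Bay19}).

\begin{definition}
Let $\cC$ be an abelian category and $r,f\colon K(\cC)\to\RR$ homomorphisms. We
call $-f+ir$ a \emph{weak stability function} if every nonzero object has either
$r>0$, or $r=0$ and $f\ge0$. It is a \emph{stability function} if $f>0$ in the
second case. The \emph{slope} of a nonzero object is $f/r$, read as $+\infty$
when $r=0$. A nonzero object is \emph{semistable} if no nonzero subobject has
larger slope. An \emph{HN filtration} is a finite filtration whose factors are
semistable with strictly decreasing slopes.
\end{definition}

Note that if $E$ is semistable and $r(E)>0$, then $r>0$ on all nonzero subobjects
of $E$.

\begin{lemma}\label{HN}
A weak stability function with values in $\ZZ[i]$ on a Noetherian abelian
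category admits HN filtrations.
\end{lemma}

\begin{proof}
Call an object bounded if $f$ is bounded above on its subobjects. This property
is preserved by extensions. In any nonzero object, a nonzero subobject $F$ with
$r(F)$ minimal is bounded, since $0\ne G\subset F$ gives $r(F/G)=0$ and so
$f(G)\le f(F)$. By Noetherianity every object is therefore bounded. Hence the
slopes of the nonzero subobjects of $E\neq0$ attain a maximum. Let $E_1$ be
maximal among the subobjects attaining it. Then $E_1$ is semistable and all
nonzero subobjects of $E/E_1$ have smaller slope. Repeat with $E/E_1$; the
process stops by Noetherianity.
\end{proof}

\begin{definition}
Let $\cD$ be a triangulated category and $v\colon K(\cD)\to\Lambda$ a
homomorphism to a lattice of finite rank. A \emph{pre-stability condition} is a
pair $(\cA,Z)$, where $\cA$ is the heart of a bounded t-structure and
$Z\colon\Lambda\to\CC$ induces a stability function on $\cA$ admitting HN
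filtrations. It is a \emph{stability condition} if it has the \emph{support
property}: some quadratic form $Q$ on $\Lambda_\RR$ is negative definite on
$\ker Z\subset\Lambda_\RR$ and satisfies $Q(v(E))\ge0$ for all semistable $E$.
\end{definition}

The support property is equivalent to the existence of a Euclidean norm
$|\cdot|_\Lambda$ on $\Lambda_\RR$ with $|v(E)|_\Lambda\le|Z(E)|$ for all
semistable $E$ \cite[Section 1.2]{KS08}. For an interval $I$, we write $\cP(I)$
for the extension closure of the semistable objects of $\cD$ with phase in $I$,
so that $\cA=\cP(0,1]$. Stability conditions form a topological space
$\Stab_\Lambda(\cD)$, on which the universal cover of $\GL_2^+(\RR)$ acts by
homeomorphisms. A lift $\tilde\gamma$ of $\gamma$ replaces $Z$ by $\gamma Z$ and
preserves the set of semistable objects of $\cD$.

We use Bridgeland's deformation theorem in the following form.

\begin{theorem}[{\cite[Proposition A.5]{BMS16}, \cite[Theorem 1.2]{Bay19}}]
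\label{deformation}
Let $\sigma=(\cA,Z)$ satisfy the support property with respect to $Q$. Among the
elements of $\Hom(\Lambda,\CC)$ whose kernel in $\Lambda_\RR$ is negative
definite for $Q$, let $\Omega$ be the connected component of $Z$. Then the
connected component of $\sigma$ in the preimage of $\Omega$ in
$\Stab_\Lambda(\cD)$ is a covering space of $\Omega$.
\end{theorem}

Finally we recall tilting \cite{HRS96}. Suppose that a heart $\cC$ has a weak
stability function with HN filtrations. Let $\cT$ and $\cF$ consist of the
objects all of whose HN factors have slope $>0$ and $\le0$ respectively. Then
$(\cT,\cF)$ is a torsion pair and $\langle\cT,\cF[1]\rangle$ is again the heart
of a bounded t-structure. Each of its objects sits in an exact sequence
$0\to H^{-1}(E)[1]\to E\to H^0(E)\to0$ with $H^{-1}(E)\in\cF$ and
$H^0(E)\in\cT$, where cohomology is taken with respect to $\cC$.

\section{The global heart and its polynomial functions}\label{sec:heart}

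For $E\in D(X\times C)$ put $V_n(E)=p_*(E\otimes q^*\cO(n))$. Since
$[\cO(n)]=[\cO]+n([\cO(1)]-[\cO])$ in the Grothendieck group of the curve, there
are homomorphisms $v_0,v_1\colon K(D(X\times C))\to\Lambda$ with
\[
v(V_n(E))=nv_1(E)+v_0(E).
\]
We set $Z_1=Z\circ v_1=a+ic$ and $Z_0=Z\circ v_0=b+id$.

\emph{Until the proof of Theorem~\ref{main} we assume that
$Z(\Lambda)\subset\ZZ[i]$.} Then $a,b,c,d$ take integer values, and $\cA$ is
Noetherian by \cite[Proposition 5.0.1]{AP06}.

\begin{theorem}[{\cite{AP06}, \cite[Theorem 3.3.6]{Pol07}}]\label{AP}
If $\cA\subset D(X)$ is a Noetherian heart of a bounded t-structure, then so is
\[
\cA_C=\{E\in D(X\times C)\mid V_n(E)\in\cA\text{ for all }n\gg0\}.
\]
\end{theorem}

In particular, $V_n$ takes a given short exact sequence in $\cA_C$ to a short
exact sequence in $\cA$ once $n$ is large.

Fix a Euclidean norm $|\cdot|_\Lambda$ expressing the support property of
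$\sigma$, and define a second norm by $\|w\|=\max\{|w|_\Lambda,|Z(w)|\}$. If
$V\in\cA$ has HN factors $G_j$, the triangle inequality gives
\begin{equation}\label{mass}
\|v(V)\|\le\sum_j|Z(G_j)|.
\end{equation}

\begin{lemma}\label{signs}
Let $0\ne E\in\cA_C$. Then:
\begin{enumerate}
\item[(i)] $c\ge0$;
\item[(ii)] if $c=0$, then $d\ge0$ and $-a\ge\|v_1\|\ge0$;
\item[(iii)] if $a=c=d=0$, then $b<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V_n\ne0$ for arbitrarily large $n$, as otherwise both $E$ and $E[1]$
would lie in $\cA_C$. Since $Z$ is a stability function on $\cA$, this gives
everything except $-a\ge\|v_1\|$.

Choose $m>0$ such that $\cO(m)$ has two sections without a common zero. The
sequence $0\to\cO(-m)\to\cO^{\oplus2}\to\cO(m)\to0$ shows that $V_{n+m}$ is a
quotient of $V_n^{\oplus2}$ in $\cA$ for $n\gg0$. So there is one $\phi_0>0$
with $V_n\in\cP[\phi_0,1]$ for all $n\gg0$. A complex number $z$ with argument in
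$[\pi\phi_0,\pi]$ satisfies $|z|\le-\Re z+\kappa\Im z$, where
$\kappa=\cot(\pi\phi_0/2)$. If $c=0$, then \eqref{mass} yields
$\|nv_1+v_0\|\le-(na+b)+\kappa d$. Divide by $n$ and let $n\to\infty$.
\end{proof}

Thus $Z_1$ is a weak stability function on $\cA_C$, with slope $\mu=-a/c$. It
admits HN filtrations by Lemma~\ref{HN}.

\begin{prop}\label{adjunction}
If $E\in\cA_C$ is $\mu$-semistable and $c(E)>0$, then $E$ satisfies
\[
bc-ad\ge0\qquad\text{and}\qquad\|v_1\|\le|Z_1|.
\]
\end{prop}

\begin{proof}
Fix $n\gg0$ and let $G\subset V_n(E)$ be the first HN factor. By adjunction the
inclusion corresponds to a nonzero morphism
\[
\widetilde G=p^*G\otimes q^*\cO(-n)\longrightarrow E.
\]
For $m\gg0$ we have $V_m(\widetilde G)=G\otimes_kH^0(C,\cO(m-n))$, so
$\widetilde G\in\cA_C$. Let $0\ne I\subset E$ be the image of the morphism. As
$E$ is semistable, $c(I)>0$ and $\arg Z_1(I)\le\arg Z_1(E)$. For $m\gg0$ the
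object $V_m(I)$ is a quotient of a direct sum of copies of the semistable object
$G$, so $\arg Z(G)\le\arg Z(V_m(I))$. Letting $m\to\infty$, we get
\[
\arg Z(G)\le\arg Z_1(I)\le\arg Z_1(E).
\]
Hence every HN factor $G_j$ of $V_n(E)$ has $Z(G_j)=\alpha_jZ_1(E)+\beta_j$ with
real $\alpha_j,\beta_j\ge0$. On the other hand,
\[
Z(V_n(E))=\Bigl(n+\frac dc\Bigr)Z_1(E)+\frac{bc-ad}{c}.
\]
So $\sum\alpha_j=n+d/c$ and $\sum\beta_j=(bc-ad)/c$, which proves the first
inequality. By \eqref{mass},
\[
\|nv_1+v_0\|\le\Bigl(n+\frac dc\Bigr)|Z_1|+\frac{bc-ad}{c}.
\]
Dividing by $n$ and letting $n\to\infty$ proves the second.
\end{proof}

\section{Existence of a pre-stability condition}\label{sec:existence}

Write
\[
W=Z^{1,1}=Z_0-iZ_1=x+iy,\qquad x=b+c,\quad y=d-a.
\]
Then $cx-ay=bc-ad+|Z_1|^2$. The objects of Proposition~\ref{adjunction}
therefore satisfy
\begin{equation}\label{key}
cx-ay\ge\|v_1\|^2.\tag{$*$}
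\end{equation}
This inequality is unchanged by shifts. The next lemma carries it from one slope
function to another.

\begin{lemma}\label{exchange}
Let $r,f,g,h$ be real additive functions on an abelian category, and $w$ an
additive function with values in a normed vector space. Let
$0=E_0\subset E_1\subset\dots\subset E_l=E$ be a filtration such that
\begin{enumerate}
\item[(a)] the factors $E_j/E_{j-1}$ have $r>0$, and their ratios $f/r$ do not
increase with $j$;
\item[(b)] $g(E_j)/r(E_j)\le g(E)/r(E)$ for $1\le j\le l$.
\end{enumerate}
If $fg-rh\ge\|w\|^2$ holds for every factor, then it holds for $E$.
\end{lemma}

\begin{proof}
A subscript $j$ denotes the value on $E_j/E_{j-1}$, and no subscript the value
on $E$. Put $\lambda_j=f_j/r_j$ and $S_j=g(E_j)-\frac gr\,r(E_j)$. Then
$S_j\le0$ and $S_0=S_l=0$, so
\[
\sum_{j=1}^l\frac{f_jg_j}{r_j}-\frac{fg}{r}
=\sum_{j=1}^l\lambda_j(S_j-S_{j-1})
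=\sum_{j=1}^{l-1}(\lambda_j-\lambda_{j+1})S_j\le0.
\]
With the Cauchy--Schwarz and triangle inequalities, this gives
\[
\frac{fg-rh}{r}\ge\sum_j\frac{f_jg_j-r_jh_j}{r_j}
\ge\sum_j\frac{\|w_j\|^2}{r_j}
\ge\frac{\bigl(\sum_j\|w_j\|\bigr)^2}{r}\ge\frac{\|w\|^2}{r}.\qedhere
\]
\end{proof}

By Lemma~\ref{signs}, $-y+ic$ is a weak stability function on $\cA_C$, and for
$0\neq E\in\cA_C$,
\begin{equation}\label{points}
c=y=0\quad\Longrightarrow\quad a=0,\quad v_1=0,\quad x<0.
\end{equation}
The slope $\nu=y/c$ admits HN filtrations by Lemma~\ref{HN}. Let $(\cT,\cF)$ be
its torsion pair, and let $\cB=\langle\cT,\cF[1]\rangle$ be the tilted heart.

\begin{prop}\label{nu}
Every $\nu$-semistable object $E\in\cA_C$ satisfies \eqref{key}.
\end{prop}

\begin{proof}
If $c=0$, then $cx-ay=a^2-ad\ge\|v_1\|^2$ by Lemma~\ref{signs}(ii). If $c>0$,
then all nonzero subobjects of $E$ have $c>0$. So the HN factors of $E$ for $\mu$
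have finite slope, and they satisfy \eqref{key} by
Proposition~\ref{adjunction}. Apply Lemma~\ref{exchange} to this filtration with
$(r,f,g,h)=(c,-a,y,-x)$ and $w=v_1$. Condition (b) holds because $E$ is
$\nu$-semistable.
\end{proof}

\begin{theorem}\label{existence}
The heart $\cB$ is Noetherian, and $\tau=(\cB,W)$ is a pre-stability condition
on $D(X\times C)$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{square}
x(F)>-\tfrac14\,y(F)^2\qquad\text{for }0\ne F\in\cF.
\end{equation}
If $F$ is $\nu$-semistable, then \eqref{key} and $\|v_1\|\ge|Z_1|$ give
$cx\ge a^2+ay+c^2>-y^2/4$, and \eqref{square} follows because $c\ge1$. In
general, add these inequalities over the HN factors of $F$. Their values $y_j$
are all $\le0$, so $\sum y_j^2\le y(F)^2$.

By construction $y\ge0$ on $\cT$ and on $\cF[1]$. A nonzero $T\in\cT$ with
$y(T)=0$ has $c(T)=0$, so $x(T)<0$ by \eqref{points}. A nonzero $F\in\cF$ with
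$y(F)=0$ has $x(F[1])<0$ by \eqref{square}. Hence $W$ is a stability function on
$\cB$.

Suppose that $E_1\twoheadrightarrow E_2\twoheadrightarrow\cdots$ is an infinite
chain of epimorphisms in $\cB$ with nonzero kernels. The integers $y(E_j)\ge0$ do
not increase, and the objects $H^0(E_j)$ form a chain of epimorphisms in the
Noetherian category $\cA_C$. So we may assume that both are independent of $j$.
Then $y(H^{-1}(E_j))$ is constant too, and by \eqref{square} the integers
\[
x(E_j)=x(H^0(E_j))-x(H^{-1}(E_j))
\]
are bounded above. But the kernels have $y=0$, hence $x<0$, so $x(E_j)$ is
strictly increasing. This contradiction shows that $\cB$ is Noetherian. HN
filtrations now exist by Lemma~\ref{HN}.
\end{proof}

\section{Support property and deformation}\label{sec:support}

\begin{prop}\label{support}
Every $\tau$-semistable object $E\in\cB$ satisfies \eqref{key}.
\end{prop}

\begin{proof}
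Refine $0\to H^{-1}(E)[1]\to E\to H^0(E)\to0$ by the HN filtrations of
$H^{-1}(E)$ and $H^0(E)$ for $\nu$. We obtain a filtration of $E$ in $\cB$ with
successive factors
\[
F_1[1],\ \dots,\ F_m[1],\quad P,\quad T_1,\ \dots,\ T_n,
\]
where any of the three groups may be absent, $c(P)=0$, and
\[
0\ge\nu(F_1)>\dots>\nu(F_m),\qquad+\infty>\nu(T_1)>\dots>\nu(T_n)>0.
\]
All factors satisfy \eqref{key} by Proposition~\ref{nu}. Only $F_1[1]$ and $P$
can have $y=0$. Along the factors with $y>0$ the ratio $-c/y=-1/\nu$ decreases;
it is positive on the first group, zero on $P$ and negative on the last group.

If $y(P)=0$ and $m\ge1$, merge $F_m[1]$ and $P$ into one factor. By
\eqref{points}, the new factor has the same $a,c,y,v_1$ as $F_m[1]$, while $cx$
grows by $c(F_m[1])\,x(P)>0$. So it still satisfies \eqref{key}. After this step,
only the first factor of the filtration can have $y=0$.

If $y(E)=0$, there is just one factor and we are done. If $y(E)>0$, the first
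factor also has $y>0$, since it is a subobject of the semistable object $E$.
Apply Lemma~\ref{exchange} in $\cB$ with $(r,f,g,h)=(y,-c,-x,a)$ and $w=v_1$.
Condition (b) holds because $E$ is $\tau$-semistable.
\end{proof}

We work with the lattice
$\Lambda_C=\Lambda\oplus Z(\Lambda)\cong\Lambda\oplus\Lambda/\ker Z$ and the
class map $E\mapsto(v_1(E),Z_0(E))$. As $Z(\Lambda)$ is discrete,
$\Lambda_C\otimes\RR$ is a subspace of $\Lambda_\RR\oplus\CC$. For an
$\RR$-linear map $M\colon\CC\to\CC$ let $Z_M(w,z)=z+MZ(w)$, so that
$Z_M=Z_0+MZ_1$ on objects. For $0\le\eta<1$ put
\[
U_\eta=\bigl\{M\bigm|\Im\bigl(u\,\overline{Mu}\bigr)>\eta|u|^2
\text{ for all }0\ne u\in\CC\bigr\}.
\]
These sets are open and convex, and $U_0$ is the union of the nested sets
$U_\eta$ with $\eta>0$. They all contain multiplication by $-i$, and $Z_{-i}=W$.

\begin{theorem}\label{family}
The pair $\tau$ is a stability condition with respect to $\Lambda_C$. There is a
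continuous map $U_0\to\Stab_{\Lambda_C}(D(X\times C))$, $M\mapsto\sigma_M$, such
that $\sigma_M$ has central charge $Z_M$ and $\sigma_{-i}=\tau$.
\end{theorem}

\begin{proof}
For $0<\eta<1$ consider the quadratic form
\[
Q_\eta(w,z)=\Im\bigl(Z(w)\bar z\bigr)+\eta\bigl(|Z(w)|^2-|w|_\Lambda^2\bigr).
\]
Since $bc-ad=\Im(Z_1\overline{Z_0})$, inequality \eqref{key} for an object of
class $(w,z)$ says that
\[
\Im\bigl(Z(w)\bar z\bigr)\ge\|w\|^2-|Z(w)|^2
=\max\bigl\{0,\ |w|_\Lambda^2-|Z(w)|^2\bigr\}.
\]
So $Q_\eta\ge0$ on $\tau$-semistable objects by Proposition~\ref{support}. If
$M\in U_\eta$ and $(w,z)\in\ker Z_M$, then $z=-MZ(w)$ and
$Q_\eta(w,z)\le-\eta|w|_\Lambda^2$. Thus $Q_\eta$ is negative definite on
$\ker Z_M$. Taking $M=-i$, we see that $\tau$ has the support property with
respect to every $Q_\eta$.

As $U_\eta$ is convex, Theorem~\ref{deformation} gives a unique continuous lift
of $M\mapsto Z_M$ over $U_\eta$ sending $-i$ to $\tau$. By uniqueness the lifts
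for different $\eta$ agree, and together they define the map on $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now let $Z(\Lambda)$ be any discrete subgroup of $\CC$. Choose
$\gamma\in\GL_2^+(\RR)$ with $\gamma Z(\Lambda)\subset\ZZ[i]$, and a lift
$\tilde\gamma$. If $Z(\Lambda)\subset\QQ[i]$, we take a positive scalar, lifted
so as to fix all phases. Theorem~\ref{family} applied to
$\sigma'=\tilde\gamma\sigma$ gives a family $\sigma'_M$, whose lattice is
identified with $\Lambda_C$ by $\gamma$.

Let $M_{s,t}(\alpha+i\beta)=s\beta-it\alpha$ for $\alpha,\beta\in\RR$. For
$u=\alpha+i\beta$ we have $\Im(u\,\overline{M_{s,t}u})=t\alpha^2+s\beta^2$, so
$M_{s,t}\in U_0$. The set $U_0$ is invariant under conjugation by $\gamma$,
because $\Im(\gamma u\,\overline{\gamma u'})=\det\gamma\cdot\Im(u\,\overline{u'})$.
Hence
\[
\sigma_{s,t}=\tilde\gamma^{-1}\sigma'_{\gamma M_{s,t}\gamma^{-1}}
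\]
is a continuous family in $\Stab_{\Lambda_C}(D(X\times C))$. Its central charge
is $Z_0+M_{s,t}Z_1=Z^{s,t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Slope stability on a curve has central charge $-\deg+i\operatorname{rk}$, with
values in $\ZZ[i]$. The central charge $W$ of $\tau$ again has values in
$\ZZ[i]$, so the passage from $\sigma$ to $\tau$ can be repeated.
\end{proof}

\begin{remark}
Liu notes that his theorem extends to an admissible subcategory
$\cD\subset D(X)$ and its base change $\cD_C$. The category $D(X)$ enters our
argument only through Theorem~\ref{AP}, adjunction and the projection formula.
The argument therefore applies to $\cD$ once Theorem~\ref{AP} is replaced by its
counterpart for $\cD_C$; see \cite{BLM21} for base change of t-structures in that
setting.
\end{remark}

\section{Comparison of hearts}\label{sec:compare}

For rational $Z$, $s$ and $t$, Liu defines his stability conditions by tilting
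$\cA_C$ with respect to a positive multiple of the slope $\nu_t=(d-ta)/c$. We
check that our family passes through all of them.

\begin{prop}
Assume that $Z(\Lambda)\subset\QQ[i]$, and let $s,t>0$ be real. Let
$\cT_t\subset\cA_C$ consist of the objects whose nonzero quotients all have
$\nu_t>0$, and $\cF_t\subset\cA_C$ of those whose nonzero subobjects all have
$\nu_t\le0$. Then the heart of $\sigma_{s,t}$ is $\langle\cT_t,\cF_t[1]\rangle$.
\end{prop}

\begin{proof}
We use the standard fact that the heart is constant along a path of stability
conditions on which the imaginary part of the central charge is constant. To see
it, let $\cP,\cP'$ be two slicings on the path at distance less than $\frac12$,
and let $E\in\cP(0,1]$. Take the triangle $E'\to E\to E''$ with
$E'\in\cP'(1,\frac32)$ and $E''\in\cP'(\le1)$. Then $E'\in\cP(\frac12,1]$, being
an extension of $E$ by $E''[-1]$. Comparing imaginary parts gives $E'=0$. So
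$\cP(\le1)\subset\cP'(\le1)$, and equality holds by symmetry.

Rescale so that $Z(\Lambda)\subset\ZZ[i]$, and let $\cP_{s,t}$ be the slicing of
$\sigma_{s,t}$. By the above, its heart $\cB_t$ does not depend on $s$, and
$\cB_1=\cB$. By the same fact for real parts, $\cP_{s,t}(-\frac12,\frac32]$ does
not depend on $t$.

Let $E\in\cB_t$. Then $E\in\cP_{s,1}(-\frac12,\frac32]$ for all $s$, so the
cohomology of $E$ with respect to $\cA_C$ lies in degrees $-2,\dots,1$, with
$F=H^{-2}(E)\in\cF$ and $T=H^1(E)\in\cT$. In $\cB$, the object $F[1]$ is a
subobject of $H^{-1}_\cB(E)\in\cP_{s,1}(0,\frac12]$, and $T$ is a quotient of
$H^1_\cB(E)\in\cP_{s,1}(\frac12,1]$. So both $F$ and $T$ satisfy $b+sc\le0$ for
all $s>0$. Hence $c(F)=c(T)=0$, and in particular $F=0$.

As this holds for all $E\in\cB_t$, the objects of $\cP_{s,t}(\le-1)$ have
cohomology only in degrees $\ge1$. By orthogonality, the truncation $E^{\le0}$
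with respect to $\cA_C$ lies in $\cP_{s,t}(>-1)$. The triangle
$E[1]\to T\to E^{\le0}[2]$ and the inclusion
$\cB\subset\cP_{s,t}(-\frac12,\frac32]$ now give $T\in\cP_{s,t}(1,\frac32]$. But
$\Im Z^{s,t}(T)\ge0$ by Lemma~\ref{signs}(ii), so $T=0$.

Thus $\cB_t\subset\langle\cA_C,\cA_C[1]\rangle$. This implies that
$\cB_t=\langle\cT',\cF'[1]\rangle$ for a torsion pair $(\cT',\cF')$ in $\cA_C$
\cite[Lemma 1.1.2]{Pol07}. By Lemma~\ref{signs}, a nonzero object of $\cA_C$ has
$\nu_t>0$ exactly when, for $s\gg0$, its charge $Z^{s,t}$ lies in the open upper
half plane or on the negative real axis. So $\nu_t>0$ on the nonzero objects of
$\cT'$, and $\nu_t\le0$ on those of $\cF'$. Hence $\cT'\subset\cT_t$ and
$\cF'\subset\cF_t$. Both are equalities, since $\Hom(\cT_t,\cF_t)=0$.
\end{proof}

\end{document}
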